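# A short proof that directed hyperbolicity is a quasi-isometry invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann proved that Gray–Kambites hyperbolicity of geodesic semimetric spaces is preserved by quasi-isometries, assuming one boundedness condition on out-balls and another on in-balls. We give a short, self-contained proof that makes no use of divergence of geodesics. It applies to quasi-isometric embeddings and needs only one of the two conditions. As a consequence, strong hyperbolicity of a finitely generated monoid or semigroup does not depend on the finite generating set. This answers a question of Gray and Kambites, previously settled in the right cancellative case.

## 1. Definitions and results

A *semimetric* on a set $X$ is a map $d\colon X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. It need not be symmetric. We write
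$$u\to_r v\quad\text{for}\quad d(u,v)\le r .$$
For a set $A$, we write $A\to_r v$ if $a\to_r v$ for some $a\in A$, and we define $u\to_r A$ similarly. Put
$$B_r^+(A)=\{v: A\to_r v\},\qquad B_r^-(A)=\{u: u\to_r A\}.$$

Geodesics are parametrised by arc length. Thus a *geodesic* is a path $G\colon[0,\ell]\to X$, possibly with $\ell=0$, such that $d(G(s),G(t))=t-s$ whenever $s\le t$. We write $[x,y]$ for any geodesic from $x$ to $y$. A geodesic *between* $x$ and $y$ may run in either direction. The space is *geodesic* if some $[x,y]$ exists whenever $d(x,y)<\infty$.

A geodesic semimetric space is *hyperbolic* [3, 4] if there is a $\delta$ for which the following thin triangle condition holds.

> **(T)** If $P$ is a geodesic from $x$ to $y$, $Q$ is a geodesic between $x$ and $z$, and $R$ is a geodesic between $y$ and $z$, then every $p\in P$ satisfies $Q\to_\delta p$ or $p\to_\delta R$.

Hamann's two boundedness conditions each ask for a real-valued function $f$ with the stated property.

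> **(B1)** If $w\to_r u$, $w\to_r v$ and $d(u,v)<\infty$, then $d(u,v)\le f(r)$.
>
> **(B2)** If $u\to_r w$, $v\to_r w$ and $d(u,v)<\infty$, then $d(u,v)\le f(r)$.

A map $\varphi\colon Y\to X$ is a *quasi-isometric embedding* if there are $\gamma\ge1$ and $c\ge0$ such that
$$\gamma^{-1}d(y,y')-c\le d(\varphi(y),\varphi(y'))\le\gamma\, d(y,y')+c\qquad\text{for all } y,y'\in Y.$$
It is a *quasi-isometry* if, in addition, for each $x\in X$ there is a $y\in Y$ with $x\to_c\varphi(y)\to_c x$. In that case any such choice $x\mapsto y$ is a quasi-isometric embedding $X\to Y$, by the triangle inequality. So each of two quasi-isometric spaces embeds quasi-isometrically in the other.

### Previous results

Gray and Kambites [3] introduced this notion for digraphs and monoids, under the name *strong hyperbolicity*. They asked whether a strongly hyperbolic monoid is strongly hyperbolic with respect to every finite generating set [3, after Definition 4.1]. The best previous result is the following.

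**Theorem (Hamann [4, Proposition 7.2]).** *Let $X$ and $Y$ be quasi-isometric geodesic semimetric spaces. If $X$ is hyperbolic and satisfies both (B1) and (B2), then $Y$ is hyperbolic.*

Hamann deduced a positive answer to the question for right cancellative semigroups [4, Proposition 8.1]. The later papers [5, 6] build on this work. I know of no other proof of the theorem.

### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** *Let $X$ and $Y$ be geodesic semimetric spaces, and let $\varphi\colon Y\to X$ be a quasi-isometric embedding. If $X$ is hyperbolic and satisfies at least one of (B1) and (B2), then $Y$ is hyperbolic.*

Condition (B1) is automatic for strongly hyperbolic digraphs of bounded out-degree. The same proof therefore answers the question of Gray and Kambites in full.

**Theorem 2.** *A digraph that embeds quasi-isometrically in a strongly hyperbolic digraph of bounded out-degree is strongly hyperbolic. In particular, a monoid or semigroup that is strongly hyperbolic with respect to one finite generating set is so with respect to every finite generating set.*

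The main difficulty is the stability of quasi-geodesics. The classical argument joins a geodesic to a quasi-geodesic by connecting paths and estimates the length of the resulting detour. In a directed space these connecting paths may point the wrong way. Hamann handles this in four stages [4, Propositions 5.1, 6.1 and 6.2]. He proves exponential divergence of geodesics, constructs directed detours to get closeness in an unspecified direction, upgrades this to closeness in both directions, and then proves the reverse inclusions.

We construct no detours. Instead we take the worst deviation over *all subsegments* of the quasi-geodesic. This quantity can be bounded using triangles whose vertices lie on the quasi-geodesic, and such triangles are automatically oriented correctly. The argument is Lemma 4. Together with the few lines of Lemma 5 and Proposition 6, it replaces all four stages.

Several ingredients are adapted from earlier work:

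- Lemma 1 is a one-sided form of [3, Lemma 3.1] and [4, Proposition 3.3].
- Lemma 3 is one half of [4, Lemma 3.4], and Lemma 2 generalises a step in its proof.
- Bisection, bounding a quantity by its own logarithm, and the connectedness argument of Lemma 5 come from the classical Morse lemma [2, III.H.1.6–1.7]. A related worst-case argument appears in [1, Proposition 3.1].

All of these are proved below. No outside result is used.

## 2. Proof of Theorem 1

Replacing $d(u,v)$ by $d(v,u)$ in both spaces preserves (T) and quasi-isometric embeddings, and it interchanges (B1) and (B2). So we may assume that **$X$ satisfies (T) and (B2)**.

By rounding up, we take $\delta$, the values of $f$, and all radii and constants to be positive integers. A *constant* depends only on $\delta$, $f$ and the parameter $\lambda$ introduced in Section 2.2.

### 2.1. Triangles

First, the bound in (B2) can be taken to be linear.

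**Lemma 1.** *There is a constant $K$ such that $u\to_r w$, $v\to_r w$ and $d(u,v)<\infty$ imply $d(u,v)\le Kr$.*

*Proof.* We count the points $p\in[u,v]$ for which $d(u,p)$ is an integer. There are more than $d(u,v)$ of them. By (T), each satisfies $[u,w]\to_\delta p$ or $p\to_\delta[v,w]$.

In the first case $d(u,p)\le r+\delta$. In the second case $p\to_{\delta+1}t$ for one of the at most $r+1$ points $t\in[v,w]$ for which $d(t,w)$ is an integer. By (B2), each such $t$ accounts for at most $f(\delta+1)+1$ points $p$. Hence
$$d(u,v)\le (r+\delta+1)+(r+1)\bigl(f(\delta+1)+1\bigr)\le Kr,$$
where $K=\delta+4+2f(\delta+1)$. ∎

The next lemma deals with arrows that point the wrong way.

**Lemma 2.** *Let $Q$ be a geodesic that starts or ends at $x$, and let $d(x,u)<\infty$. If $u\to_r v$ and $Q\to_r v$, then $Q\to_{C(r)}u$, where $C(r)=2\bigl(K(r+\delta)+1+\delta\bigr)$.*

*Proof.* Put $L=K(r+\delta)+1$. Consider a triangle formed by a geodesic $[x,a]$, a geodesic $H$ between $x$ and $b$, and a geodesic $S$ of length at most $r$ between $a$ and $b$. We claim that
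$$[x,a]\subseteq B^+_{L+\delta}(H).\tag{1}$$

Let $e$ be the last point of $S$, so that $a\to_r e$. If $p\in[x,a]$ and $p\to_\delta S$, then $p\to_{r+\delta}e$, and Lemma 1 gives $d(p,a)<L$. So by (T), every $p\in[x,a]$ with $d(p,a)\ge L$ satisfies $H\to_\delta p$. The point $p=x$ does too. Every point of $[x,a]$ comes at most $L$ after one of these points, which proves (1).

Now choose $q\in Q$ with $q\to_r v$. Since $d(x,v)<\infty$, there is a geodesic $[x,v]$. Apply (1) with $S=[u,v]$ and $H=[x,v]$, and then with $S=[q,v]$ and $H$ the part of $Q$ between $x$ and $q$. This gives
$$[x,u]\subseteq B^+_{L+\delta}([x,v])\subseteq B^+_{2(L+\delta)}(Q).\qquad∎$$

**Lemma 3.** *There is a constant $k$ such that $[x,z]\subseteq B_k^+\bigl([x,y]\cup[y,z]\bigr)$ for all geodesics $[x,y]$, $[y,z]$ and $[x,z]$.*

*Proof.* Put $k=C(\delta)+2\delta$, and let $g\in[x,z]$. We may assume $d(x,g)>2\delta$. Let $u$ be the point of $[x,z]$ that comes $2\delta$ before $g$.

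By (T), either $[x,y]\to_\delta u$, and we are done, or $u\to_\delta v$ for some $v\in[y,z]$. Applying (T) to $v$ leaves two cases.

- We have $[x,y]\to_\delta v$. Then $[x,y]\to_{C(\delta)}u$ by Lemma 2, so $[x,y]\to_k g$.
- We have $v\to_\delta w$ for some $w\in[x,z]$. Then $u\to_{2\delta}w$, so $w$ does not come after $g$. If $w$ comes before $u$, then $d(w,u)\le2K\delta$ by Lemma 1, since $w$ and $u$ both lie in $B^-_{2\delta}(w)$. Whether or not it does, $d(v,g)\le\delta+2K\delta+2\delta\le k$. ∎

### 2.2. Stability of quasi-geodesics

We use discrete quasi-geodesics. A *$\lambda$-chain* is a sequence $P=(p_0,\dots,p_n)$ such that
$$p_i\to_\lambda p_{i+1}\quad(0\le i<n),\qquad j-i\le\lambda\bigl(d(p_i,p_j)+1\bigr)\quad(0\le i\le j\le n).$$
Put $M=\lambda(K+1)$. Since $d(p_i,p_j)<\infty$ for $i\le j$, Lemma 1 shows that
$$p_i\to_r w\ \text{ and }\ p_j\to_r w\quad\Longrightarrow\quad|i-j|\le Mr.\tag{2}$$

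For a geodesic $G$ of length $\ell$, in any semimetric space, let $\widehat G$ be the sequence of points $G(\min\{i,\ell\})$ for $i=0,\dots,\lceil\ell\rceil$. It is a $1$-chain with the same first and last points as $G$. Every $g\in G$ satisfies $\widehat G\to_1g$ and $g\to_1\widehat G$.

**Lemma 4.** *There is a constant $D_0$ such that $[p_0,p_n]\subseteq B^+_{D_0}(P)$ for every $\lambda$-chain $P=(p_0,\dots,p_n)$ and every geodesic $[p_0,p_n]$.*

*Proof.* Write $P_{ij}=\{p_i,\dots,p_j\}$. For integers $t\ge0$,
$$0\le j-i\le2^t\quad\Longrightarrow\quad[p_i,p_j]\subseteq B^+_{\lambda+kt}(P_{ij}).\tag{3}$$
Indeed, for $t=0$ the geodesic has length at most $\lambda$. For the inductive step, apply Lemma 3 with $y=p_{\lfloor(i+j)/2\rfloor}$.

Let $D$ be the least positive integer such that
$$[p_i,p_j]\subseteq B_D^+(P_{ij})\quad\text{for all $i\le j$ and all geodesics $[p_i,p_j]$.}$$
It exists by (3). We must bound it by a constant.

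Take any $i\le j$, any geodesic $[p_i,p_j]$, and any point $g$ on it. The set
$$I=\{m: i\le m\le j,\ p_m\to_{D+2k}g\}$$
is nonempty. Put $a=\max\{i,\min I-1\}$ and $b=\min\{j,\max I+1\}$. By (2),
$$b-a\le M(D+2k)+2.$$
Two applications of Lemma 3 give
$$[p_i,p_a]\cup[p_a,p_b]\cup[p_b,p_j]\ \to_{2k}\ g.$$

We can discard the first of these three geodesics. If $a=i$, it is the single point $p_a$, which lies on the second. If $a>i$, then $[p_i,p_a]\to_{2k}g$ is impossible: by the definition of $D$, it would give an $m\in I$ with $m\le a<\min I$. We can discard the third geodesic in the same way.

Hence $[p_a,p_b]\to_{2k}g$. Now apply (3) to $[p_a,p_b]$. Since $[p_i,p_j]$ and $g$ were arbitrary, the minimality of $D$ gives
$$D\le 2k+\lambda+k\bigl\lceil\log_2\bigl(M(D+2k)+2\bigr)\bigr\rceil .$$
The right side grows only logarithmically in $D$, so $D$ is bounded in terms of $k$, $\lambda$ and $M$. ∎

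**Lemma 5.** *Let $P=(p_i)$ and $Q=(q_j)$ be $\lambda$-chains with the same first point and the same last point. If $Q\subseteq B_r^+(P)$, then $P\subseteq B^-_{r'}(Q)$, where $r'=\lambda M(r+\lambda)+r$.*

*Proof.* Fix $p_m$. Let $j$ be least such that $p_b\to_r q_j$ for some $b\ge m$. Such a $j$ exists because the last points agree.

There is an $a\le m$ with $p_a\to_{r+\lambda}q_j$. If $j=0$, take $a=0$. Otherwise take any $a$ with $p_a\to_r q_{j-1}$; then $a<m$ by the minimality of $j$.

By (2), $b-m\le b-a\le M(r+\lambda)$. Therefore $d(p_m,q_j)\le\lambda(b-m)+r\le r'$. ∎

**Proposition 6.** *There is a constant $\kappa$ such that every $\lambda$-chain $P=(p_0,\dots,p_n)$ and every geodesic $G=[p_0,p_n]$ satisfy*
$$G\subseteq B^+_\kappa(P)\cap B^-_\kappa(P)\qquad\text{and}\qquad P\subseteq B^+_\kappa(G)\cap B^-_\kappa(G).$$

*Proof.* We obtain the four inclusions in turn, with constants $D_0,\dots,D_3$.

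1. Lemma 4 gives $G\subseteq B^+_{D_0}(P)$.
2. Lemma 5, applied to $P$ and $\widehat G$, then gives $P\subseteq B^-_{D_1}(G)$.
3. Lemma 2, with $Q=G$, $x=p_0$, $u\in P$ and $v\in G$, then gives $P\subseteq B^+_{D_2}(G)$.
4. Thus $P\subseteq B^+_{D_2+1}(\widehat G)$. Lemma 5 with the roles exchanged gives $\widehat G\subseteq B^-_{D_3}(P)$, so $G\subseteq B^-_{D_3+1}(P)$. ∎

### 2.3. Conclusion

Let $\gamma$ and $c$ be the parameters of $\varphi$, and put $\lambda=\lceil\gamma(c+1)+1\rceil$. Then $\varphi$ maps $1$-chains in $Y$ to $\lambda$-chains in $X$. Put $r=\lambda+\kappa+\delta$ and $N=\kappa+C(r)$.

Let $P,Q,R$ be geodesics in $Y$ as in (T), with $P$ starting at $x$. Choose geodesics $P',Q',R'$ in $X$ with the same first and last points as the chains $\varphi(\widehat P),\varphi(\widehat Q),\varphi(\widehat R)$, respectively.

Let $p\in P$ and $u=\varphi(p)$. Since $p\to_1\widehat P$, we have $u\to_\lambda\varphi(\widehat P)$. By Proposition 6, $u\to_{\lambda+\kappa}v$ for some $v\in P'$. Condition (T) in $X$ leaves two cases.

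- We have $v\to_\delta R'$. Then $u\to_r R'$, and Proposition 6 gives $u\to_N\varphi(R)$, because $r\le C(r)$.
- We have $Q'\to_\delta v$. The geodesic $Q'$ starts or ends at $\varphi(x)$, and $d(\varphi(x),u)<\infty$. So $Q'\to_{C(r)}u$ by Lemma 2, and Proposition 6 gives $\varphi(Q)\to_N u$.

Finally, $\varphi(y)\to_N\varphi(y')$ implies $d(y,y')\le\gamma(N+c)$. Hence $Y$ satisfies (T) with $\gamma(N+c)$ in place of $\delta$. This proves Theorem 1, and with it Hamann's theorem. ∎

## 3. Digraphs and semigroups

Here we use the original definitions of Gray and Kambites [3, Sections 2 and 4], in which their question is posed. A digraph is viewed as its vertex set with the directed path distance. Geodesics are the vertex sequences of shortest directed paths.

A digraph is *strongly hyperbolic* if, for some $\delta$, condition (T) holds for all three sides of every *transitive* triangle, that is, every triangle of the form $[x,y],[y,z],[x,z]$. A monoid or semigroup is strongly hyperbolic with respect to a finite generating set $A$ if its right Cayley digraph is strongly hyperbolic. This digraph has an edge from $s$ to $sa$ for every element $s$ and every $a\in A$.

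**Proof of Theorem 2.** Section 2 applies word for word with these definitions, for two reasons.

- All distances are now integers, and we only move along geodesics by integer amounts. So every point we choose is a vertex, and $\widehat G=G$.
- Only transitive triangles are needed. This is clear in Lemmas 1 and 3. The two triangles in Lemma 2 each have two sides directed into $v$, so they are transitive. The triangle $P',Q',R'$ in Section 2.3 is oriented like the given triangle in $Y$. There are no other uses of (T), and reversing all directions preserves transitivity.

It therefore suffices to show that a strongly hyperbolic digraph with out-degrees at most $\Delta$ satisfies (B1). We refine the count in [3, Lemma 3.1].

Let $w\to_r u$, $w\to_r v$ and $d(u,v)<\infty$. Apply (T) to the transitive triangle $[w,u],[u,v],[w,v]$. Every vertex $p\in[u,v]$ satisfies $[w,u]\to_\delta p$ or $p\to_\delta[w,v]$, and hence
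$$w\to_{r+\delta}p\qquad\text{or}\qquad p\to_{r+\delta}v.$$
At most $(\Delta+1)^{r+\delta}$ vertices satisfy the first condition. At most $r+\delta+1$ vertices of $[u,v]$ satisfy the second, because $[u,v]$ is a geodesic ending at $v$. So (B1) holds with $f(r)=(\Delta+1)^{r+\delta}+r+\delta$. This proves the first assertion.

Now let $A$ and $A'$ be finite generating sets of the same monoid or semigroup. The Cayley digraph for $A$ has out-degrees at most $|A|$. Choose $\gamma\ge1$ such that every element of either set is a product of at most $\gamma$ elements of the other. Then the two Cayley distances satisfy
$$\gamma^{-1}d_{A'}\le d_A\le\gamma\, d_{A'}.$$
So the identity map is a quasi-isometric embedding, and the second assertion follows from the first. ∎
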